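\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
We prove Beurling's covering theorem for shift-invariant spaces in several variables. For tensor products of symmetric totally positive functions or of B-splines, every separated set with $\ell^1$ covering radius less than $1/2$ is a sampling set, and $1/2$ is sharp. For the shifts of a Gaussian of any width along any lattice, Beurling's condition for the Voronoi cell of the dual lattice is sufficient. When derivatives are sampled, the admissible radius grows linearly with their order. As a consequence, a Gaussian generates a Gabor frame over $\Lambda\times M$, with $\Lambda$ separated and $M$ a lattice, whenever the product of the two covering radii is less than $1/4$. This constant is sharp in every dimension.
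\end{abstract}

\title[Sharp covering conditions for sampling]{Sharp covering conditions for sampling in multivariate shift-invariant spaces and Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

A sampling theorem tells us how densely a function must be measured so that it can be recovered in a stable way. For shift-invariant spaces on the real line there are now sharp answers. Gr\"ochenig, Romero and St\"ockler showed that lower Beurling density greater than one suffices for totally positive generators of Gaussian type \cite{GRS18}, and that derivatives may be counted as additional samples \cite{GRS20}.

In several variables such a statement is false. A function may vanish on a family of parallel hyperplanes, and these contain separated sets of arbitrarily large density. For bandlimited functions Beurling found the right substitute, a sharp bound for the size of the holes of the sampling set. Our objective is to obtain a theorem of the same precision for shift-invariant spaces.

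Given a lattice $\Gamma\subseteq\R^d$ and a generator $g$, we consider
\[
V^p(g,\Gamma)=\Big\{\sum_{\gamma\in\Gamma}c_\gamma\, g(\cdot-\gamma):c\in\ell^p(\Gamma)\Big\},\qquad 1\le p\le\infty,
\]
and write $V^p(g)$ if $\Gamma=\Z^d$. A set $\Lambda\subseteq\R^d$ is \emph{separated} if the distances between its points are bounded below. It is a \emph{sampling set} for $V^p(g,\Gamma)$ if
\[
A\|f\|_p\le \|f|_\Lambda\|_{\ell^p}\le B\|f\|_p,\qquad f\in V^p(g,\Gamma),
\]
with constants $A,B>0$. We measure holes by the \emph{covering radius}
\[
\rho_q(\Lambda)=\sup_{x\in\R^d}\ \inf_{\lambda\in\Lambda}q(\lambda-x)
\]
with respect to a norm $q$, which need not be symmetric. The Euclidean covering radius is denoted by $r(\Lambda)$.

A function $g:\R\to\R$ is \emph{totally positive} if $\det(g(x_j-y_k))_{j,k=1}^n\ge0$ whenever $x_1<\dots<x_n$ and $y_1<\dots<y_n$. We call $g$ \emph{admissible} if it is either a non-zero, continuous, integrable, totally positive function, or a B-spline $B_N=\chi_{[0,1]}*\dots*\chi_{[0,1]}$ of order $N\ge2$. The \emph{Euler function} of $g$ is
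\begin{equation}\label{eq:euler}
E(t)=\frac{\cE(t_0+t)}{\cE(t_0)},\qquad\text{where}\quad \cE(t)=\sum_{k\in\Z}(-1)^kg(t-k)
\end{equation}
and $t_0$ is a point where $\cE$ attains its maximum. On $[0,1]$ it decreases strictly from $1$ to $-1$ (Lemma~\ref{lem:euler}), and we denote its zero in this interval by $\ell$. If $g$ is symmetric about some point, then $E$ is even and $\ell=1/2$.

For $g=g_1\otimes\dots\otimes g_d$ with admissible factors, let $E_i$ and $\ell_i$ belong to $g_i$, and set
\[
q_g(x)=\sum_{i=1}^d\Big(\frac{\max(x_i,0)}{2\ell_i}+\frac{\max(-x_i,0)}{2(1-\ell_i)}\Big).
\]
For symmetric factors, such as B-splines, Gaussians and hyperbolic secants, $q_g$ is just the $\ell^1$-norm. Our first main result reads as follows.

\begin{tm}\label{th:tensor}
Let $g=g_1\otimes\dots\otimes g_d$ with admissible $g_1,\dots,g_d$.

(i) If $\Lambda\subseteq\R^d$ satisfies $\rho:=\rho_{q_g}(\Lambda)<1/2$, then
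\begin{equation}\label{eq:tensor}
\sup_{\lambda\in\Lambda}|f(\lambda)|\ge\delta\,\|f\|_\infty,\qquad f\in V^\infty(g),
\end{equation}
where $\delta=\min_i\min\{E_i(2\ell_i\rho),E_i(-2(1-\ell_i)\rho)\}>0$. If $\Lambda$ is also separated, then it is a sampling set for $V^p(g)$ for all $1\le p\le\infty$.

(ii) For every $\rho>1/2$ there is a separated set with $\rho_{q_g}(\Lambda)\le\rho$ that is not a sampling set for any $V^p(g)$.
\end{tm}

For symmetric factors the constant is $\delta=\min_iE_i(\rho)$, and it is best possible. For instance, it equals $1-6\rho^2+4\rho^3$ for tensor products of cubic splines, in every dimension.

For the Gaussian $\phi_a(x)=e^{-a|x|^2}$ no product structure is needed. Let $\Gamma^*$ be the dual lattice of $\Gamma$, and let
\[
\Omega=\{\eta\in\R^d:|\eta|\le|\eta-\xi|\text{ for all }\xi\in\Gamma^*\},\qquad h_\Omega(x)=\max_{\eta\in\Omega}\langle x,\eta\rangle,
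\]
be its Voronoi cell and the associated norm. For $b>0$ we set
\begin{equation}\label{eq:theta}
\Theta_b(t)=\cos\pi t\,\prod_{n=1}^\infty\Big(1-\frac{\sin^2\pi t}{\cosh^2(n\pi^2/b)}\Big).
\end{equation}

\begin{tm}\label{th:gauss}
Let $\Gamma\subseteq\R^d$ be a lattice, and let $\sigma$ be the length of a shortest non-zero vector of $\Gamma^*$.

(i) If $\Lambda\subseteq\R^d$ satisfies $\rho:=\rho_{h_\Omega}(\Lambda)<1/4$, then for every $a>0$
\begin{equation}\label{eq:gauss}
\sup_{\lambda\in\Lambda}|f(\lambda)|\ge\Theta_{a/\sigma^2}(2\rho)\,\|f\|_\infty,\qquad f\in V^\infty(\phi_a,\Gamma).
\end{equation}
If $\Lambda$ is also separated, then it is a sampling set for $V^p(\phi_a,\Gamma)$ for all $1\le p\le\infty$.

(ii) Let $K$ be a symmetric convex body not contained in $\{h_\Omega\le1/4\}$. Then for all sufficiently small $a$ there is a separated set with $\Lambda+K=\R^d$ that is not a sampling set for any $V^p(\phi_a,\Gamma)$.
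\end{tm}

Thus neither the size nor the shape of the admissible holes can be improved in a condition that is valid for all widths. For rectangular lattices the constant $1/4$ is sharp for each individual width, by Theorem~\ref{th:tensor}(ii). Since $h_\Omega(x)\le r(\Gamma^*)|x|$, the hypothesis of (i) holds in particular if $r(\Lambda)\,r(\Gamma^*)<1/4$. Sampling with derivatives relaxes this requirement by a factor proportional to their order.

\begin{tm}\label{th:der}
Let $\Gamma\subseteq\R^d$ be a lattice, $a>0$, $m\in\N$, and let $\Lambda$ be separated with $r(\Lambda)\,r(\Gamma^*)<m/14$. Then for all $1\le p\le\infty$
\[
\|f\|_p\asymp\sum_{|\alpha|<m}\big\|(\partial^\alpha f)|_\Lambda\big\|_{\ell^p},\qquad f\in V^p(\phi_a,\Gamma).
\]
For no $d$, $a$ and $m$ can $m/14$ be replaced by a number larger than $m/4$.
\end{tm}

In contrast to the first two theorems, we do not know the sharp constant here.

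The model for these results is the following theorem. It is due to Beurling \cite{Be66}; the form stated here is that of Olevskii and Ulanovskii \cite{OU12}.

\begin{tm}[Beurling]\label{th:beurling}
Let $\Omega$ be a symmetric convex body and $\rho=\rho_{h_\Omega}(\Lambda)<1/4$. Then $\sup_\Lambda|f|\ge\cos(2\pi\rho)\|f\|_\infty$ for every bounded continuous $f$ with $\operatorname{supp}\hat f\subseteq\Omega$.
\end{tm}

Theorem~\ref{th:gauss} has exactly the same hypothesis, although its functions are not bandlimited, and the constant in \eqref{eq:gauss} tends to $\cos 2\pi\rho$ as $a\to0$.

The sampling theorems yield multivariate Gabor frames with irregular translations. In particular, every Gaussian $\phi_a$ generates a frame over $\Lambda\times M$ if $\Lambda$ is separated, $M$ is a lattice, and $r(\Lambda)r(M)<1/4$. See Section~\ref{sec:gabor}.

In dimension one, the sufficiency of a maximal gap less than one is known. See \cite{AG00} for splines, \cite{GS13,GRS18} for totally positive functions of finite and of Gaussian type, and the recent Kadets-type theorem of de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor \cite{DGLST} for all totally positive functions. In higher dimensions, the standard theorems for arbitrary sets \cite{AF98,AG01} require a covering radius below a threshold that comes from a modulus of continuity and is not sharp. More precise results concern structured sets. Romero, Ulanovskii and Zlotnikov \cite{RUZ} treat parallel lines and certain lattices for the bivariate Gaussian, \cite{GMS} treats periodic sets, and \cite{Gr11,LW23} study Gaussian Gabor frames over lattices. Derivatives of multivariate bandlimited functions are considered in \cite{AGH17}. To our knowledge, Theorems~\ref{th:tensor} and~\ref{th:gauss} are the first sharp conditions for arbitrary sampling sets in these spaces when $d\ge2$.

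The proof of Theorem~\ref{th:beurling} in \cite{OU12} restricts $f$ to the line from a maximum of $|f|$ to the nearest sample. This does not work here, because the restriction to a generic line does not lie in a shift-invariant space of one variable. We proceed in three steps instead.

(i) In one variable we show that no function of a shift-invariant space descends faster than the Euler function (Theorem~\ref{th:comp}). This holds at every point and every level, although the space is not translation invariant. The argument counts sign changes as in Kolmogorov's comparison theorem \cite{Ko39}. For polynomial splines the result is classical, see \cite{Kor91}, and related arguments for variation diminishing kernels can be found in \cite{Pi85}.

(ii) We identify finitely many directions along which restrictions do lie in such spaces, and we join the maximum to the sample by a polygonal path in these directions. Each direction has its own Euler function, so the order of the steps matters. We choose it by the moving-knife rule of fair division \cite{DS61}. For the Gaussian the directions are vectors of the dual lattice, and convex duality produces the Voronoi cell.

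(iii) We pass from $p=\infty$ to all $p$ by a commutator estimate in the spirit of Sj\"ostrand \cite{Sj95}, as in \cite{GRS18,GRS20}.

Theorem~\ref{th:der} uses complex analysis in place of (i) and (ii). It starts from the observation in \cite{GRS20} that real zeros repeat in the imaginary direction.

Section~\ref{sec:prelim} collects the general facts about sampling. Section~\ref{sec:comp} contains the comparison theorem, and Section~\ref{sec:zeros} the analysis of zero sets in several variables. The sampling theorems are proved in Section~\ref{sec:proofs} and applied to Gabor frames in Section~\ref{sec:gabor}. Two technical proofs are deferred to Section~\ref{sec:post}.

\section{Shift-invariant spaces and sampling}\label{sec:prelim}

\subsection{The generators}
We write $\hat g(\xi)=\int g(x)e^{-2\pi i\langle x,\xi\rangle}dx$. Let $g\ne0$ be continuous, integrable and totally positive. We use the following known facts.
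\begin{itemize}
\item[(T1)] $g$ decays exponentially, and $\hat g$ has no real zeros \cite{Sch51}.
\item[(T2)] If $y_1<\dots<y_n$, then $\sum_jc_jg(\cdot-y_j)$ has at most as many sign changes as the real sequence $c_1,\dots,c_n$ \cite[Ch.~5]{Ka68}.
\item[(T3)] The function $\cE$ in \eqref{eq:euler} has exactly one zero in $[0,1)$ \cite{VU17}; see also \cite[Section~2.1]{DGLST}.
\end{itemize}

All generators in Theorems~\ref{th:tensor}--\ref{th:der} decay exponentially, and their Fourier transforms do not vanish identically on any coset of $\Gamma^*$. By \cite{JM91} their shifts are stable:
\begin{equation}\label{eq:stable}
\Big\|\sum_{\gamma\in\Gamma}c_\gamma g(\cdot-\gamma)\Big\|_p\asymp\|c\|_p,\qquad 1\le p\le\infty.
\end{equation}

\subsection{Independence of the exponent}
To include derivatives we allow vector-valued generators. Let $G:\R^d\to\R^n$ be continuous with $|G(x)|\le Ce^{-\kappa|x|}$ for some $\kappa>0$. For a separated set $\Lambda$ define
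\[
(A_\Lambda c)_\lambda=\sum_{\gamma\in\Gamma}c_\gamma G(\lambda-\gamma),\qquad\lambda\in\Lambda.
\]
By Schur's test, $A_\Lambda:\ell^p(\Gamma)\to\ell^p(\Lambda,\C^n)$ is bounded, with a bound that depends on $\Lambda$ only through its separation. In view of \eqref{eq:stable}, a sampling inequality is a lower bound for $A_\Lambda$.

\begin{prop}\label{prop:p}
(a) If $\|c\|_\infty\le C_0\|A_\Lambda c\|_\infty$ for all $c\in\ell^\infty(\Gamma)$, then $\|c\|_p\le C_1\|A_\Lambda c\|_p$ for all $p$ and all $c\in\ell^p(\Gamma)$. The constant $C_1$ depends only on $G$, $\Gamma$ and $C_0$.

(b) If $A_\Lambda$ is bounded below on some $\ell^p(\Gamma)$, then it is injective on $\ell^\infty(\Gamma)$.
\end{prop}

Statements of this kind are known \cite{Sj95,GRS18}. Since we need the uniformity of $C_1$, a proof is given in Section~\ref{sec:post}.

\section{A comparison theorem in one variable}\label{sec:comp}

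Throughout this section $g:\R\to\R$ is admissible.

\subsection{Sign changes of periodic functions}
For a real function $h$ with period $T$, let $S(h)$ be the supremum of all even numbers $2n$ for which $h$ takes alternately positive and negative values at some points $x_1<\dots<x_{2n}<x_1+T$. For a real measure $\mu$ with period $T$, we write $S(\mu)\le2n$ if some period interval splits into $2n$ consecutive intervals on each of which $\mu$ has constant sign. Single points are allowed as intervals.

We need the standard periodic form of (T2).

\begin{lemma}\label{lem:cyclic}
If $g$ is totally positive and $S(\mu)\le2n$, then $S(g*\mu)\le2n$.
\end{lemma}

\begin{proof}
Suppose that $g*\mu$ alternates in sign at $2n+2$ points of a period. Let $\mu_L$ be the restriction of $\mu$ to $L$ consecutive periods. On each of the $2nL$ intervals of constant sign we approximate $\mu_L$ weakly by discrete measures of that sign. Then (T2) shows that $g*\mu_L$ has fewer than $2nL$ sign changes.

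On the other hand, by the decay of $g$, the functions $g*\mu_L$ and $g*\mu$ have the same sign at the translates of the alternation points in all but a bounded number $L_0$ of these periods. Hence $g*\mu_L$ has at least $(2n+2)(L-L_0)-1$ sign changes. This is impossible for large $L$.
\end{proof}

The next lemma is the key observation. The difference of functions from two different translates of $V^\infty(g)$ could have two sign changes per unit length. If one of them is a multiple of the Euler function, there is room for only one.

\begin{lemma}\label{lem:key}
Let $f=\sum_kc_kg(\cdot-k)$, where $c$ is real and has period $2n$. Let $A,\theta\in\R$. Then the $2n$-periodic function $h=A\,\cE(\cdot-\theta)-f$ satisfies $S(h)\le2n$.
\end{lemma}

\begin{proof}
We first show that $S(\mu)\le2n$ for every measure
\begin{equation}\label{eq:mu}
\mu=A'\sum_{k\in\Z}(-1)^k\delta_{\theta+k}+\sum_{k\in\Z}d_k\delta_k
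\end{equation}
with $A'\in\R$ and a real $2n$-periodic sequence $d$. If $\theta\in\Z$ or $A'=0$, there are at most $2n$ atoms per period. Otherwise, exactly one integer lies between two consecutive points of $\theta+\Z$. These two points carry masses of opposite signs, so the integer can be grouped with one of them, whatever its own mass is. This gives $2n$ intervals of constant sign per period.

If $g$ is totally positive, then $h=g*\mu$ with $\mu$ as in \eqref{eq:mu}, and Lemma~\ref{lem:cyclic} applies.

If $g=B_N$, then $g^{(N)}=\sum_j(-1)^j\binom Nj\delta_j$ and $\cE^{(N)}=2^N\sum_k(-1)^k\delta_k$. Hence $\mu=h^{(N)}$ is of the form \eqref{eq:mu}. Suppose that $S(h)\ge2n+2$. By the mean value theorem the same holds for $h',\dots,h^{(N-1)}$. The step function $h^{(N-1)}$ then has $2n+2$ jumps of alternating signs in a period, which contradicts $S(\mu)\le2n$.
\end{proof}

\subsection{The Euler function}
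We have $\cE(t+1)=-\cE(t)$, and $\cE\not\equiv0$ because $\hat g(1/2)\ne0$. Therefore $|E|\le1$ and $E(k)=(-1)^k$ for $k\in\Z$.

\begin{lemma}\label{lem:euler}
$E$ is strictly decreasing on $[0,1]$. If $g$ is symmetric about some point, then $E$ is even and $E(1/2)=0$.
\end{lemma}

\begin{proof}
Let $g$ be totally positive. For $u\ne0$, $\varepsilon\in\{0,1\}$ and $j\in\N$ consider the $2$-periodic measure
\[
\mu=\sum_{k\in\Z}(-1)^k\delta_k-\frac{u}{\hat g(0)}(1+\varepsilon\cos\pi jx)\,dx .
\]
It has constant sign outside one coset of $2\Z$, so $S(\mu)\le2$. By Lemma~\ref{lem:cyclic}, the function
\[
g*\mu=\cE-u-\varepsilon u\,\frac{|\hat g(j/2)|}{\hat g(0)}\cos(\pi j\,\cdot+\varphi_j),
\]
where $\varphi_j=\arg\hat g(j/2)$, has at most two sign changes per period.

Take $\varepsilon=0$. If $E(s_1)<E(s_2)$ for some $0\le s_1<s_2\le1$, then $E$ minus a non-zero constant between these values alternates in sign at $0,s_1,s_2,1$, which is impossible. Thus $E$ is non-increasing on $[0,1]$. Taking $\varepsilon=1$ and $j$ large, we see from (T1) that $\cE$ cannot equal $u\ne0$ on an interval. By (T3) it does not vanish on an interval either.

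For B-splines, write $\cE_N$ for the function $\cE$ of $B_N$. Then $\cE_1$ is a square wave and $\cE_N'=2\cE_{N-1}$. By induction, $\cE_N$ is strictly monotone between consecutive sign changes of $\cE_{N-1}$, which are one unit apart, and so it has exactly one zero per unit interval.

Finally, if $g$ is symmetric about $t_1$, then so is $\cE$. By strict monotonicity, $t_1\in t_0+\Z$. Hence $E$ is even, and $E(1/2)=E(-1/2)=-E(1/2)$.
\end{proof}

\subsection{Comparison with the Euler function}
The following approximation lemma is proved in Section~\ref{sec:post}.

\begin{lemma}\label{lem:approx}
Let $f\in V^\infty(g)$ be real-valued with $\|f\|_\infty\le1$. Then $f$ is the pointwise limit of functions $f_n\in V^\infty(g)$ with real $2n$-periodic coefficients and $\|f_n\|_\infty<1$.
\end{lemma}

\begin{tm}\label{th:comp}
Let $f\in V^\infty(g)$ be real-valued with $\|f\|_\infty\le1$. Let $x\in\R$ and $0\le s\le s+t\le1$. Then
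\begin{align}
f(x)\ge E(s)\quad&\Longrightarrow\quad f(x+t)\ge E(s+t),\label{eq:right}\\
f(x)\ge E(-s)\quad&\Longrightarrow\quad f(x-t)\ge E(-s-t).\label{eq:left}
\end{align}
\end{tm}

\begin{proof}
We first prove \eqref{eq:right} under the strict hypothesis $f(x)>E(s)$. Suppose that $f(x+t)<E(s+t)$. Both inequalities persist under the approximation of Lemma~\ref{lem:approx}. We may thus assume that $\|f\|_\infty<1$ and that $f$ has $2n$-periodic coefficients. It follows that $0<s<s+t<1$.

Set $y=x-s$ and $h=E(\cdot-y)-f$. Since $\|f\|_\infty<1$, the sign of $h(y+k)$ is $(-1)^k$ for all $k\in\Z$. Moreover, $h(y+s)<0<h(y+s+t)$. Thus $h$ alternates in sign at the $2n+2$ points
\[
y,\quad y+s,\quad y+s+t,\quad y+1,\quad y+2,\quad\dots,\quad y+2n-1 .
\]
This contradicts Lemma~\ref{lem:key}.

Now let $f(x)\ge E(s)$ and $0<\eta<t$. By Lemma~\ref{lem:euler}, $f(x)>E(s+\eta)$, and therefore $f(x+t-\eta)\ge E(s+t)$. Letting $\eta\to0$ gives \eqref{eq:right}.

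For \eqref{eq:left}, apply \eqref{eq:right} to $f(-\,\cdot)$. The reflected generator is again totally positive, or an integer shift of $B_N$, and its Euler function is $E(-\,\cdot)$.
\end{proof}

\section{Zero sets in several variables}\label{sec:zeros}

We now show that a function stays away from zero on a large convex set around a point where it is nearly maximal. In Sections~4.1--4.3, $f:\R^d\to[-1,1]$ is continuous.

\subsection{Combining several directions}
Let $v\in\R^d$, and let $\psi:[0,1]\to[0,1]$ be continuous and strictly decreasing with $\psi(0)=1$ and $\psi(1)=0$. We call $(v,\psi)$ a \emph{comparison pair} for $f$ if
\[
f(x)\ge\psi(s)\quad\Longrightarrow\quad f(x+tv)\ge\psi(s+t)
\]
for all $x\in\R^d$ and $0\le s\le s+t\le1$.

\begin{prop}\label{prop:knife}
Let $(v_i,\psi_i)$, $i\in I$, be finitely many comparison pairs for $f$, and let $K$ be the convex hull of $0$ and the $v_i$. Assume that $\sup f=1$ and that $\Lambda$ meets every translate of $\tau K$, where $0<\tau<1$. Then
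\[
\sup_{\lambda\in\Lambda}f(\lambda)\ge\min_{i\in I}\psi_i(\tau).
\]
\end{prop}

\begin{proof}
Fix $0<\eta<1-\tau$ and choose $x_0$ with $f(x_0)\ge\max_i\psi_i(\eta)$. It suffices to show that
\begin{equation}\label{eq:knife}
f\Big(x_0+\sum_it_iv_i\Big)\ge\min_i\psi_i(\eta+\tau)\qquad\text{if } t_i\ge0,\ \sum_it_i\le\tau,
\end{equation}
because one of these points lies in $\Lambda$ and $\eta$ is arbitrarily small.

By continuity we may assume that $t_i=n_i\varepsilon$ with integers $n_i\ge0$ and some $\varepsilon>0$. We have to make $n=\sum_in_i$ steps, of which $n_i$ are equal to $\varepsilon v_i$. At stage $k=1,\dots,n$, consider the indices $i$ whose steps are not yet used up. Among them choose an index $i_k$ for which $\psi_i(\eta+k\varepsilon)$ is largest, and put $x_k=x_{k-1}+\varepsilon v_{i_k}$. We claim that
\[
f(x_k)\ge\psi_{i_k}(\eta+k\varepsilon),\qquad k=1,\dots,n.
\]
For $k=1$ this follows from the choice of $x_0$. For $k>1$, the index $i_k$ was already available at stage $k-1$. Hence, by induction,
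\[
f(x_{k-1})\ge\psi_{i_{k-1}}(\eta+(k-1)\varepsilon)\ge\psi_{i_k}(\eta+(k-1)\varepsilon),
\]
and the claim follows because $(v_{i_k},\psi_{i_k})$ is a comparison pair. Since $n\varepsilon\le\tau$, the case $k=n$ gives \eqref{eq:knife}.
\end{proof}

\subsection{Tensor products}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

\begin{lemma}\label{lem:tensor}
Let $g=g_1\otimes\dots\otimes g_d$ with admissible factors, and let $f\in V^\infty(g)$ take values in $[-1,1]$. Then
\[
\big(\ell_ie_i,\ E_i(\ell_i\,\cdot)\big)\quad\text{and}\quad\big(-(1-\ell_i)e_i,\ E_i(-(1-\ell_i)\,\cdot)\big),\qquad i=1,\dots,d,
\]
are comparison pairs for $f$. The convex hull of these $2d$ vectors is $\{q_g\le1/2\}$.
\end{lemma}

\begin{proof}
If all variables except $x_i$ are fixed, then $f$ is a series of integer shifts of $g_i$ with bounded coefficients, so Theorem~\ref{th:comp} applies. Since $E_i(-s)=-E_i(1-s)$, the function $E_i(-\,\cdot)$ decreases strictly on $[0,1]$ and vanishes at $1-\ell_i$. The last assertion is immediate from the definition of $q_g$.
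\end{proof}

\subsection{The Gaussian}
By Poisson summation,
\[
\sum_{k\in\Z}(-1)^ke^{-b(t-k)^2}=\sqrt{\pi/b}\,\sum_{n\in\Z}e^{-\pi^2(n+1/2)^2/b}\,e^{(2n+1)\pi it}.
\]
Jacobi's product formula for the theta function $\vartheta_2$ now shows that the Euler function of $e^{-bt^2}$ is the function $\Theta_b$ in \eqref{eq:theta}. In particular, for fixed $0\le t\le1/2$ it is non-increasing in $b$.

\begin{lemma}\label{lem:gauss}
Let $f\in V^\infty(\phi_a,\Gamma)$ take values in $[-1,1]$. For $\xi\in\Gamma^*\setminus\{0\}$ put
\[
v_\xi=\frac{\xi}{2|\xi|^2},\qquad\psi_\xi(s)=\Theta_{a/|\xi|^2}(s/2).
\]
Then $(v_\xi,\psi_\xi)$ is a comparison pair for $f$. Moreover, there is a finite set $I\subseteq\Gamma^*\setminus\{0\}$ such that $\conv\{v_\xi:\xi\in I\}=\{h_\Omega\le1/4\}$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\xi^\perp$. For $x\in\R^d$ and $\gamma\in\Gamma$,
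\[
|x+2tv_\xi-\gamma|^2=|P(x-\gamma)|^2+|\xi|^{-2}\big(t+\langle x,\xi\rangle-\langle\gamma,\xi\rangle\big)^2,
\]
and $\langle\gamma,\xi\rangle$ is an integer. With $b=a/|\xi|^2$ we obtain
\[
f(x+2tv_\xi)=\sum_{n\in\Z}c'_n\,e^{-b(t+\langle x,\xi\rangle-n)^2},\qquad c'_n=\sum_{\langle\gamma,\xi\rangle=n}c_\gamma e^{-a|P(x-\gamma)|^2}.
\]
On each layer $\langle\gamma,\xi\rangle=n$ the projection $P$ preserves distances, so the sequence $c'$ is bounded. Hence Theorem~\ref{th:comp} applies to the totally positive function $e^{-bt^2}$ and gives the first claim.

The inequality $|\eta|\le|\eta-\xi|$ is equivalent to $\langle\eta,v_\xi\rangle\le1/4$. Finitely many of these inequalities define the bounded polytope $\Omega$. The second claim follows from the bipolar theorem.
\end{proof}

\subsection{Zeros of higher order}
For multiple zeros we use the following estimate. Its constant does not depend on the dimension.

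\begin{lemma}\label{lem:jensen}
Let $H\not\equiv0$ be entire on $\C^d$ with $|H(x+iy)|\le Ce^{a|y|^2}$. Let $X,Y\subseteq\R^d$ meet every closed ball of radius $r>0$ and $R>0$, respectively. If $H$ vanishes to order at least $m$ on $X+iY$, then
\[
m\log2\le\Big(\frac8\pi+\frac12\Big)\,a\,rR .
\]
\end{lemma}

\begin{proof}
Write $z^2=\sum_jz_j^2$. The function $H(iz)e^{-az^2}$ satisfies the same growth estimate and vanishes to order $m$ on $Y-iX$. We may therefore assume that $r\le R$.

The function $\Phi(y)=\log\sup_x|H(x+iy)|$ is finite, and it is convex by the three lines theorem. Let $a'>a$. Then $\Phi(y)-a'|y|^2$ attains its maximum at some point $y_0$. Thus there is an affine function $L$ with $L(y_0)=\Phi(y_0)$ and $\Phi\le L+a'|\cdot-y_0|^2$. Convexity then forces $\Phi\ge L$.

Choose $\omega\in Y$ with $|\omega-y_0|\le R$. Given $\varepsilon>0$, choose $x_1$ with $\log|H(x_1+i\omega)|\ge\Phi(\omega)-\varepsilon$. Finally, choose a point $x_1+tu\in X$ with $|u|=1$ and $0<t\le r$. The function
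\[
D(s)=\tfrac12\big(\Phi(\omega+su)+\Phi(\omega-su)\big)-\Phi(\omega)
\]
is even and convex, $D(0)=0$, and $D(s)\le a'(R^2+s^2)$. By convexity, $D(s)\le2a'R|s|$ for $|s|\le R$. Consequently
\[
D(s)\le a'\big(2R|s|+\max(|s|-R,0)^2\big),\qquad s\in\R.
\]
Since $r\le R$, this implies $D(2r\sin\theta)\le a'rR\,(4|\sin\theta|+\sin^2\theta)$.

The function $\zeta\mapsto H(x_1+i\omega+\zeta u)$ has a zero of order at least $m$ at $\zeta=t$. Jensen's formula on the disk of radius $2r$ gives
\[
m\log2\le\frac1{2\pi}\int_0^{2\pi}D(2r\sin\theta)\,d\theta+\varepsilon\le\Big(\frac8\pi+\frac12\Big)a'rR+\varepsilon .
\]
It remains to let $\varepsilon\to0$ and $a'\to a$.
\end{proof}

\begin{prop}\label{prop:mult}
Let $f\in V^\infty(\phi_a,\Gamma)\setminus\{0\}$. If every closed ball of radius $r>0$ in $\R^d$ contains a zero of $f$ of order at least $m$, then $r\cdot r(\Gamma^*)\ge m/14$.
\end{prop}

\begin{proof}
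The series $f(z)=\sum_\gamma c_\gamma e^{-a(z-\gamma)^2}$ defines an entire function with $|f(x+iy)|\le Ce^{a|y|^2}$. The function
\[
e^{az^2}f(z)=\sum_{\gamma\in\Gamma}c_\gamma e^{-a|\gamma|^2}e^{2a\sum_j\gamma_jz_j}
\]
is periodic with respect to $\frac{\pi i}{a}\Gamma^*$. Hence, if $X$ is the set of real zeros of order at least $m$, then $f$ vanishes to that order on $X+\frac{\pi i}{a}\Gamma^*$. Apply Lemma~\ref{lem:jensen} with $R=\frac\pi a\,r(\Gamma^*)$, and note that $(8+\pi/2)/\log2<14$.
\end{proof}

\section{Proof of the sampling theorems}\label{sec:proofs}

Our generators are real, so $\operatorname{Re}(\theta f)$ lies in the same space as $f$ for all $|\theta|=1$. Moreover, $\|f\|_\infty=\sup_\theta\|\operatorname{Re}(\theta f)\|_\infty$. It is therefore enough to prove \eqref{eq:tensor} and \eqref{eq:gauss} for real $f$ with $\sup f=\|f\|_\infty=1$.

\begin{proof}[Proof of Theorem~\ref{th:tensor}]
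(i) Let $K=\{q_g\le1/2\}$ and $2\rho<\tau<1$. Then $\Lambda$ meets every translate of $\tau K$. We apply Proposition~\ref{prop:knife} to the pairs of Lemma~\ref{lem:tensor} and let $\tau\to2\rho$. This gives \eqref{eq:tensor}. The statement for all $p$ follows from \eqref{eq:stable} and Proposition~\ref{prop:p}(a).

(ii) Let $z$ be a zero of the function $\cE$ that belongs to $g_1$. Then $\cE\otimes g_2\otimes\dots\otimes g_d$ is a non-zero element of $V^\infty(g)$ that vanishes on
\[
\Lambda_\varepsilon=(z+\Z)\times\varepsilon\Z^{d-1}.
\]
By Proposition~\ref{prop:p}(b), $\Lambda_\varepsilon$ is not a sampling set for any $p$. Since
\[
\min\Big\{\frac{s}{2\ell_1},\frac{1-s}{2(1-\ell_1)}\Big\}\le\frac12,\qquad0\le s\le1,
\]
its covering radius is at most $1/2+O(\varepsilon)$.
\end{proof}

For symmetric factors, the constant in \eqref{eq:tensor} is attained as follows. Let $i$ minimize $E_i(\rho)$, and let $f$ be obtained from $g$ by replacing $g_i$ with its function $\cE$. The set of all $x$ with $\operatorname{dist}(x_i,t_0+\Z)\ge\rho$ has covering radius $\rho$, and on this set $\sup|f|=E_i(\rho)\|f\|_\infty$.

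\begin{proof}[Proof of Theorem~\ref{th:gauss}]
(i) Let $K=\{h_\Omega\le1/4\}$ and $4\rho<\tau<1$. Proposition~\ref{prop:knife} and Lemma~\ref{lem:gauss} give
\[
\sup_\Lambda f\ge\min_{\xi\in I}\Theta_{a/|\xi|^2}(\tau/2)\ge\Theta_{a/\sigma^2}(\tau/2).
\]
Let $\tau\to4\rho$ to obtain \eqref{eq:gauss}, and conclude with \eqref{eq:stable} and Proposition~\ref{prop:p}(a).

(ii) There are interior points $y$ of $K$ and $\eta$ of $\Omega$ with $\langle y,\eta\rangle>1/4$. By Poisson summation, the function
\[
f_a(x)=\sum_{\xi\in\Gamma^*}e^{-\pi^2(|\eta+\xi|^2-|\eta|^2)/a}\cos2\pi\langle\eta+\xi,x\rangle
\]
is a constant multiple of $\sum_\gamma\cos(2\pi\langle\eta,\gamma\rangle)\phi_a(x-\gamma)$, and so it belongs to $V^\infty(\phi_a,\Gamma)$. Since $|\eta+\xi|>|\eta|$ for $\xi\ne0$, it converges uniformly to $\cos2\pi\langle\eta,\cdot\rangle$ as $a\to0$.

On every segment $x+[-y,y]$ the argument of this cosine runs through an interval of fixed length greater than $\pi$. The cosine therefore takes both a value $\ge\delta$ and a value $\le-\delta$ there, with $\delta>0$ independent of $x$. For small $a$, it follows that $f_a\ne0$ and that $f_a$ has a zero on each of these segments.

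Choose $\varepsilon>0$ so that the closed $\varepsilon$-neighborhood of $[-y,y]$ lies in $K$, and let $\Lambda$ be a maximal $\varepsilon$-separated set of zeros of $f_a$. Then $\Lambda+K=\R^d$. By Proposition~\ref{prop:p}(b), $\Lambda$ is not a sampling set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:der}]
Let $G=(\partial^\alpha\phi_a)_{|\alpha|<m}$ and $r=r(\Lambda)$. We claim that there is a constant $C_0$ such that
\begin{equation}\label{eq:uniform}
\|c\|_\infty\le C_0\|A_{\Lambda'}c\|_\infty
\end{equation}
for all $c\in\ell^\infty(\Gamma)$ and all separated sets $\Lambda'$ with $r(\Lambda')\le r$. By Proposition~\ref{prop:p}(a), this proves the first assertion.

If \eqref{eq:uniform} fails, there are sets $\Lambda_n$ with $r(\Lambda_n)\le r$ and sequences $c^{(n)}$ with $\|c^{(n)}\|_\infty=1$ and $\|A_{\Lambda_n}c^{(n)}\|_\infty\to0$. After translation by elements of $\Gamma$ we may assume that $|c^{(n)}_0|\ge1/2$. Along a subsequence, $c^{(n)}$ converges coordinatewise to some $c\ne0$. The corresponding functions then converge to some $f\in V^\infty(\phi_a,\Gamma)\setminus\{0\}$, locally uniformly with all derivatives. Every closed ball of radius $r$ contains a point of each $\Lambda_n$, and an accumulation point of these is a zero of $f$ of order at least $m$. This contradicts Proposition~\ref{prop:mult}.

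For the last assertion, take $\Gamma^*=\Z\times\varepsilon\Z^{d-1}$ and $\Lambda=(m+\varepsilon)\Z\times\varepsilon\Z^{d-1}$. Then $r(\Lambda)r(\Gamma^*)\to m/4$ as $\varepsilon\to0$. The set $(m+\varepsilon)\Z$ with multiplicity $m$ has weighted density less than one. By \cite[Theorem~1.1(ii)]{GRS20}, it is not a sampling set for $V^2(e^{-at^2})$. Taking tensor products with a fixed Gaussian in the remaining variables, we see that the lower estimate fails on $\Lambda$ for $p=2$.
\end{proof}

\section{Consequences for Gabor frames}\label{sec:gabor}

\subsection{From sampling to frames}
For $G=(g^1,\dots,g^n)$ and $\Delta\subseteq\R^{2d}$ let
\[
\cG(G,\Delta)=\{e^{2\pi i\langle\xi,\cdot\rangle}g^j(\cdot-x):(x,\xi)\in\Delta,\ 1\le j\le n\}.
\]
This system is a frame for $L^2(\R^d)$ if $\sum_{\varphi\in\cG(G,\Delta)}|\langle F,\varphi\rangle|^2\asymp\|F\|_2^2$ for all $F\in L^2(\R^d)$. We use the familiar link with sampling; compare \cite{GRS18,GRS20}.

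\begin{lemma}\label{lem:gabor}
Let $G$ and $\Lambda$ be as in Section~2.2. Assume that $\|c\|_\infty\le C_0\|A_{\Lambda+x}c\|_\infty$ for all $c\in\ell^\infty(\Gamma)$ and $x\in\R^d$. Then $\cG(G,(-\Lambda)\times\Gamma^*)$ is a frame for $L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $Q$ be a fundamental domain of $\Gamma$, and put $c(x)=(F(x-\gamma))_{\gamma\in\Gamma}$. Periodization and Parseval's identity give
\[
\sum_{\varphi}|\langle F,\varphi\rangle|^2=|Q|\int_Q\|A_{\Lambda+x}\,c(x)\|_2^2\,dx .
\]
By Proposition~\ref{prop:p}(a), the integrand is comparable to $\|c(x)\|_2^2$, uniformly in $x$. Finally, $\int_Q\|c(x)\|_2^2\,dx=\|F\|_2^2$.
\end{proof}

\subsection{Frames with irregular translations}
We denote by $h_\alpha$, $\alpha\in\N_0^d$, the Hermite functions on $\R^d$, with $h_0$ a multiple of $\phi_\pi$.

\begin{tm}\label{th:gabor}
Let $\Lambda\subseteq\R^d$ be separated, and let $M\subseteq\R^d$ be a lattice with Voronoi cell $\Omega$.

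(i) Let $g$ be a tensor product of admissible functions. If $\rho_{q_g}(\Lambda)<1/2$, then $\cG(g,(-\Lambda)\times\Z^d)$ is a frame.

(ii) If $\rho_{h_\Omega}(\Lambda)<1/4$, and in particular if
\[
r(\Lambda)\,r(M)<1/4,
\]
then $\cG(\phi_a,\Lambda\times M)$ is a frame for every $a>0$.

(iii) If $r(\Lambda)\,r(M)<m/14$, then $\cG((h_\alpha)_{|\alpha|<m},\Lambda\times M)$ is a frame.

The constants in (i) and (ii) cannot be increased, for any dimension and any of these windows.
\end{tm}

\begin{proof}
Covering radii are invariant under translation, and in (ii) and (iii) also under $\Lambda\mapsto-\Lambda$. Hence the hypothesis of Lemma~\ref{lem:gabor} follows from \eqref{eq:stable} together with \eqref{eq:tensor}, \eqref{eq:gauss} and \eqref{eq:uniform}, respectively. In (ii) and (iii) we take $\Gamma=M^*$. For (iii), note that $(h_\alpha)_{|\alpha|<m}$ and $(\partial^\alpha\phi_\pi)_{|\alpha|<m}$ are bases of the same space, and that a change of basis preserves the frame property.

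For sharpness take $\Lambda=\Z\times\varepsilon\Z^{d-1}$, and in (ii) also $M=\Lambda$. As $\varepsilon\to0$, we have $\rho_{q_g}(\Lambda)\to1/2$ and $r(\Lambda)r(M)\to1/4$. The Gabor system is a tensor product of Bessel systems whose first factor is $\cG(g_1,\Z\times\Z)$, with $g_1$ admissible. The Zak transform of $g_1$ is continuous and vanishes at the zeros of $\cE$. So the first factor is not a frame, and neither is the product.
\end{proof}

Our proof of (ii) uses the group structure of $M$. We do not know whether the constant $1/4$ remains valid for $d\ge2$ when both $\Lambda$ and $M$ are irregular.

\section{Postponed proofs}\label{sec:post}

\subsection{Proof of Proposition~\ref{prop:p}}
Write $A=A_\Lambda$. For $\gamma_0\in\Gamma$ and $0<\varepsilon\le\kappa/4$ let $w(x)=e^{-\varepsilon|x-\gamma_0|}$. Then $|w(\gamma)-w(\lambda)|\le w(\gamma)(e^{\varepsilon|\lambda-\gamma|}-1)$. Hence, for $c\in\ell^\infty(\Gamma)$,
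\begin{equation}\label{eq:comm}
|(A(wc))_\lambda-w(\lambda)(Ac)_\lambda|\le C'\varepsilon\sum_{\gamma\in\Gamma}e^{-\kappa|\lambda-\gamma|/2}\,|w(\gamma)c_\gamma|,
\end{equation}
where $C'$ depends only on $G$.

(a) For a sufficiently small $\varepsilon$, depending only on $G$, $\Gamma$ and $C_0$, the right-hand side of \eqref{eq:comm} is at most $\|wc\|_\infty/(2C_0)$. Applying the hypothesis to $wc$, we obtain
\[
|c_{\gamma_0}|\le\|wc\|_\infty\le2C_0\sup_{\lambda\in\Lambda}e^{-\varepsilon|\lambda-\gamma_0|}\,|(Ac)_\lambda| .
\]
For $p<\infty$, take $p$-th powers, bound the supremum by the sum, and sum over $\gamma_0$. This gives
\[
\|c\|_p^p\le(2C_0)^p\Big(\sup_{x\in\R^d}\sum_{\gamma\in\Gamma}e^{-\varepsilon|x-\gamma|}\Big)\|Ac\|_p^p .
\]

(b) Let $c\in\ell^\infty(\Gamma)$ with $Ac=0$. Then $wc\in\ell^p(\Gamma)$, and \eqref{eq:comm} together with Schur's test gives $\|A(wc)\|_p\le C''\varepsilon\|wc\|_p$, with $C''$ independent of $\varepsilon$. For small $\varepsilon$ the lower bound of $A$ forces $wc=0$. \qed

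\subsection{Proof of Lemma~\ref{lem:approx}}
Let $f=\sum_kc_kg(\cdot-k)$. By \eqref{eq:stable} the coefficients are real. With $\chi_n(x)=\max(1-|x|/n,0)$ put
\[
F_n=\sum_{k\in\Z}\Big(\sum_{j\in\Z}\chi_n(k-2nj)\,c_{k-2nj}\Big)g(\cdot-k),\qquad
\widetilde F_n=\sum_{j\in\Z}(\chi_nf)(\cdot-2nj).
\]
The coefficients of $F_n$ have period $2n$. Moreover, $\|\widetilde F_n\|_\infty\le1$ and $\widetilde F_n\to f$ pointwise. The functions $\chi_n(\cdot-2nj)$ have non-overlapping supports, and therefore
\[
\sum_{j\in\Z}|\chi_n(k-2nj)-\chi_n(x-2nj)|\le|x-k|/n .
\]
It follows that
\[
|F_n(x)-\widetilde F_n(x)|\le\frac{\|c\|_\infty}{n}\sum_{k\in\Z}|x-k|\,|g(x-k)|\le\frac Cn
\]
for some $C>0$. The functions $f_n=F_n/(1+2C/n)$ have the required properties. \qed

\end{document}
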